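# Fluctuations of the moment of inertia of trapped interacting bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hellmann-Feynman theorem gives the mean moment of inertia of a trapped gas as a derivative of its free energy. It is shown that the free energy also bounds the whole generating function of the moment of inertia, from above and from below. The bounds hold for any particle number, any temperature and any interaction that is bounded below, and the upper one is attained by scale-invariant gases. In the thermodynamic limit the two bounds merge. As an application, the exact large-deviation rate of an interacting Bose gas is obtained in the Thomas-Fermi limit. It is the action of a periodic orbit in imaginary time, and it differs from the Legendre transform of the free energy.

---

With atom-resolved imaging, the moment of inertia of a trapped cloud can be read off from a single picture, so that its entire probability distribution is observable. Brosens, Devreese and Lemmens [1] showed that its mean follows from the dependence of the free energy on the trap frequency, also with interactions, and they evaluated it for the ideal Bose gas. Their quantity, which is also ours, is the rigid-body moment. It should be distinguished from the response to slow rotation studied by Stringari [2].

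The full distribution has since been found for non-interacting particles. Grela, Majumdar and Schehr [3] expressed its generating function as a ratio of partition functions for fermions in one dimension. Kulkarni, Majumdar and Schehr [4] extended this identity to ideal bosons in any dimension, and found a singularity due to condensation in the large deviations. For the unitary gas, Werner and Castin [5] obtained all moments in the ground state and the first two at nonzero temperature. These results rest on a dynamical symmetry [6] which generic interactions destroy. For arbitrary interactions, the relations to the free energy known to us stop at bounds on the variance [7]. The difficulty is that the moment of inertia does not commute with the Hamiltonian, so weighting the Gibbs state with it is not the same as changing the trap.

In this letter we extend the relation of Ref. [1] to the whole distribution, with interactions included. In units $\hbar=m=k_B=1$, consider

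$$
H(W)=\sum_{j=1}^N\frac{p_j^2}{2}+V(\vec r_1,\dots,\vec r_N)+\frac12\sum_{a=1}^3W_aI_a,\qquad I_a=\sum_{j=1}^Nx_{ja}^2 . \tag{1}
$$

The interaction $V$ is permutation symmetric, bounded below, and locally integrable outside possible hard cores. The particles may be bosons, fermions or distinguishable. For $W_a>0$, let $E_0(W)\le E_1(W)\le\dots$ be the levels, $Z(W,T)$ the partition function and $F(W,T)$ the free energy.

The actual trap has $W_a=\omega_a^2$. Its Hamiltonian, partition function and thermal average at $T=1/\beta$ are written $H$, $Z$ and $\langle\cdot\rangle$. The result of Ref. [1] is

$$
\langle I_a\rangle=2\,\partial F/\partial W_a . \tag{2}
$$

The joint distribution of the $I_a$ is encoded in $\langle e^{-\Lambda}\rangle$, where $\Lambda=\frac12\sum_a\lambda_aI_a$ with real $\lambda_a$. Choose any continuously differentiable functions $f_a(t)$ on $[0,\beta]$ such that

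$$
f_a(0)-f_a(\beta)=\lambda_a,\qquad W_a(t)\equiv\omega_a^2-f_a^2-\dot f_a>0 . \tag{3}
$$

Choose also any continuous $T(t)>0$ with $\int_0^\beta T(t)\,dt=1$. Our main result is the inequality

$$
Z\,\langle e^{-\Lambda}\rangle\;\le\;\sum_n\exp\Big[-\int_0^\beta E_n(W(t))\,dt\Big]\;\le\;\exp\Big[-\int_0^\beta F\big(W(t),T(t)\big)\,dt\Big]. \tag{4}
$$

The right-hand side involves only the equilibrium free energy of the same gas in other traps and at other temperatures.

The proof combines Agmon's weighted energy identity [8], here with a time-dependent weight, and Weyl's method of antisymmetric products [9]. First enclose the particles in a large ball with Dirichlet walls. This raises all levels, and it makes $\Lambda$ and $G(t)=\frac12\sum_af_a(t)I_a$ bounded.

The operator $B=e^{-\Lambda/2}e^{-\beta H}e^{-\Lambda/2}$ is then positive and trace class, with eigenvalues $\gamma_0\ge\gamma_1\ge\dots>0$. Multiplying its eigenfunctions by $e^{-\Lambda/2}$ gives linearly independent functions $\psi_n$ with $e^{-\Lambda}e^{-\beta H}\psi_n=\gamma_n\psi_n$.

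Take $k$ non-interacting replicas of the system, let $H$, $G$ and $I_a$ act as sums over the replicas, and put

$$
\Phi(t)=e^{G(t)}e^{-tH}\,(\psi_0\wedge\dots\wedge\psi_{k-1}).
$$

By (3), $G(\beta)+\Lambda=G(0)$, and therefore $\Phi(\beta)=\gamma_0\cdots\gamma_{k-1}\,\Phi(0)$.

For any function $u$ one has

$$
\mathrm{Re}\,\nabla(e^{2G}\bar u)\cdot\nabla u=|\nabla(e^Gu)|^2-|\nabla G|^2|e^Gu|^2 .
$$

Since $|\nabla G|^2=\sum_af_a^2I_a$, and since $V$ commutes with $G$, it follows for $t>0$ that

$$
\frac12\frac{d}{dt}\|\Phi\|^2=-\big(\Phi,H\Phi\big)+\frac12\sum_a(f_a^2+\dot f_a)\big(\Phi,I_a\Phi\big)=-\big(\Phi,H(W(t))\Phi\big). \tag{5}
$$

The function $\Phi$ is antisymmetric in the replicas, so its energy is at least the sum of the $k$ lowest levels. Integration of (5) then gives, for every $k$,

$$
\sum_{n<k}\ln\gamma_n\le\sum_{n<k}b_n,\qquad b_n=-\int_0^\beta E_n(W(t))\,dt . \tag{6}
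$$

By convexity, $e^{b_n}-\gamma_n\ge\gamma_n(b_n-\ln\gamma_n)$. Because $\gamma_n$ decreases with $n$, summation by parts and (6) show that the partial sums of the right-hand side are nonnegative. Hence $\mathrm{Tr}\,B\le\sum_ne^{b_n}$.

When the walls are removed, $e^{-\beta H/2}$ converges strongly, by monotone convergence of the quadratic forms. Write $\mathrm{Tr}\,B$ as the sum of the squared matrix elements of $e^{-\Lambda/2}e^{-\beta H/2}$ in a basis of compactly supported functions. Fatou's lemma then yields the first inequality in (4). The second is Hölder's inequality for the probability measure $T(t)\,dt$. This completes the proof.

An explicit form follows from $T(t)=T$ and $f_a=\kappa_a\tan[\kappa_a(\beta/2-t)]$, for which $W_a=\omega_a^2+\kappa_a^2$ is constant. Define $\delta(\lambda)=\kappa^2<\pi^2/\beta^2$ by

$$
\lambda=2\kappa\tan(\beta\kappa/2),\qquad\text{so that}\qquad\delta(\lambda)=\frac\lambda\beta-\frac{\lambda^2}{12}+O(\beta\lambda^3). \tag{7}
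$$

For negative $\lambda$, $\kappa$ is imaginary. A lower bound is supplied by the Golden-Thompson inequality [10], $\mathrm{Tr}\,e^{-\beta H-\Lambda}\le\mathrm{Tr}\,e^{-\beta H}e^{-\Lambda}$. For all $\lambda_a>-2\omega_a\tanh(\beta\omega_a/2)$ we thus obtain

$$
Z\big(\omega_a^2+\lambda_a/\beta,\,T\big)\;\le\;Z\,\langle e^{-\Lambda}\rangle\;\le\;Z\big(\omega_a^2+\delta(\lambda_a),\,T\big). \tag{8}
$$

The two sides agree to first order in $\lambda_a$, and this order is precisely (2). The second order gives

$$
0\le\mathrm{Var}\,I_a+4T\,\frac{\partial^2F}{\partial W_a^2}\le\frac{\beta\langle I_a\rangle}{3},
$$

which is the known variance bound [7]. The constant $1/12$ in (7) does not depend on the interaction, the statistics or $N$.

From now on $\Theta=\sum_{a\in A}I_a$, where $A$ is a set of $p$ axes with a common frequency $\omega$. Accordingly $\lambda_a=\lambda$ on $A$ and $\lambda_a=0$ otherwise. The choice $A=\{x,y\}$ gives the moment about the $z$-axis of Ref. [1], and $A=\{x,y,z\}$ gives the polar moment of Ref. [4].

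The range of $\lambda$ in (8) is optimal, and it fixes the far tail of the distribution. If $V$ is translation invariant, the center of mass $\vec R$ separates, and $\sqrt N R_a$ is Gaussian with variance $\coth(\beta\omega/2)/2\omega$. The inequality $\Theta\ge NR_a^2$ bounds the tail from below, while (8) and Chebyshev's inequality bound it from above. The result is

$$
\lim_{y\to\infty}\frac1y\ln P(\Theta>y)=-\omega\tanh\frac{\beta\omega}{2}, \tag{9}
$$

for every $N$ and every such interaction.

Inequality (4) is itself attained at finite $N$. Consider the polar moment in an isotropic trap, with a scale-invariant interaction $V(sx)=V(x)/s^2$, such as $V=0$ or a repulsive inverse-square pair potential. The levels are then $E_n(W)=\sqrt W\,e_n$. For $-1/\cosh\beta\omega<b<1$, choose $f_a=\dot s/s$ with

$$
s^2=1+b\cosh[\omega(2t-\beta)],\qquad W=\omega^2-\frac{\ddot s}{s}=\frac{\omega^2(1-b^2)}{s^4}. \tag{10}
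$$

This corresponds to $\lambda=-2\omega b\sinh\beta\omega/(1+b\cosh\beta\omega)$. For $\theta=\int_0^\beta\sqrt W\,dt$, direct integration gives $\cosh\theta=(b+\cosh\beta\omega)/(1+b\cosh\beta\omega)$. With $T(t)=\sqrt{W(t)}/\theta$, both bounds in (4) equal $\sum_ne^{-\theta e_n}$.

To see that this is the exact value, let $u_n$ be the eigenfunctions at $W=\omega^2(1-b^2)$. Substitution shows that

$$
\psi_n(x,t)=e^{-G(t)}\,s^{-3N/2}\,u_n(x/s)\,\exp\Big[-e_n\int_0^t\sqrt W\,dt'\Big]
$$

solves $\partial_t\psi=-H\psi$. For $\lambda\ge0$ one has $|\dot s/s|<\sqrt W$, so the Gaussian decay of $u_n$ [8] makes these solutions normalizable. Since $G(0)=-G(\beta)=\Lambda/2$, the functions $u_n(x/s(0))$ form a complete set of eigenfunctions of $B$, with eigenvalues $e^{-\theta e_n}$. Hence

$$
\langle e^{-\lambda\Theta/2}\rangle=\frac{Z(\omega^2,\omega/\theta)}{Z(\omega^2,T)},\qquad\cosh\theta=\cosh\beta\omega+\frac{\lambda}{2\omega}\sinh\beta\omega . \tag{11}
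$$

Analyticity extends this to the negative values of $\lambda$ allowed in (8).

For $V=0$, Eq. (11) is the identity of Refs. [3,4], and for $V\neq0$ it reflects the symmetry of Refs. [5,6]. Its first derivative gives $\langle\Theta\rangle=U/\omega^2$, with $U$ the internal energy, and thus the value $2U/3\omega^2$ of Ref. [1] about one axis. Inequality (4) is what remains of (11) when the symmetry is broken.

We next consider the usual thermodynamic limit, in which $N\to\infty$ and $\beta\omega\to0$. Here the two sides of (8) merge for any interaction. Define

$$
g(\lambda)=-\beta\big[F(\omega^2+\lambda/\beta,T)-F(\omega^2,T)\big],
$$

where the shift is made on the axes in $A$. This function is convex, and (8) reads

$$
g(\lambda)\le\ln\langle e^{-\lambda\Theta/2}\rangle\le g\big(\beta\delta(\lambda)\big). \tag{12}
$$

Suppose that $-g(\beta\omega^2u)/N$ converges to a finite function $\varphi(u)$ for $u>-1$. By convexity the convergence is locally uniform, and by (7) the two arguments in (12) differ by a factor $1+O(\beta^2\omega^2)$. Therefore

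$$
\frac1N\ln\big\langle e^{-u\beta\omega^2\Theta/2}\big\rangle\to-\varphi(u). \tag{13}
$$

Every singularity of the free energy as a function of the trap strength is thus a singularity of the generating function. Where $\varphi$ is differentiable, the large-deviation rate is its Legendre transform [11]. This extends to interacting gases the connection found for ideal bosons in Ref. [4].

Typical fluctuations carry over as well. Let $\sigma$ be a scale with $\beta/\sigma\to0$ and $\beta\langle\Theta\rangle/\sigma^2\to0$. Suppose that $g(u/\sigma)+u\langle\Theta\rangle/2\sigma$ converges to $\ell(u)$ near $u=0$. In passing from the lower to the upper bound in (12), $u$ is shifted by $O(\beta/\sigma)$, and the centering term changes by $O(\beta\langle\Theta\rangle/\sigma^2)$. Both changes vanish, so $(\Theta-\langle\Theta\rangle)/\sigma$ has a limit law with logarithmic Laplace transform $\ell(2u)$. This law need not be Gaussian, so critical points are included.

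When $\beta\omega$ is not small, the two sides of (8) no longer merge, and the freedom in (4) is needed. We show that (4) still gives the exact answer for an interacting Bose gas without scale invariance.

Let $V=\sum_{j<l}v(\vec r_j-\vec r_l)$, where $v$ is continuous and integrable, has a nonnegative Fourier transform, and satisfies $v_0=\int v>0$. Keep $v$, the $\omega_a$ and $T>0$ fixed, and let $N\to\infty$. The Thomas-Fermi density [12] is

$$
n=\frac{(\mu-V_{\rm trap})_+}{v_0},\qquad\mu=\frac12\Big(\frac{15Nv_0\,\omega_1\omega_2\omega_3}{4\pi}\Big)^{2/5},
$$

with $V_{\rm trap}=\frac12\sum_a\omega_a^2x_a^2$. Put $\varepsilon=N\mu/7$, which grows as $N^{7/5}$. This density has trap energy $\varepsilon$ per axis, interaction energy $2\varepsilon$, and moment of inertia $\Theta_{TF}=2p\varepsilon/\omega^2$.

For positive scale factors with $s_a(0)=s_a(\beta)$, write $\Pi=s_1s_2s_3$ and define the action

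$$
S[s]=\int_0^\beta\Big[\sum_a\Big(\frac{\dot s_a^2}{\omega_a^2}+s_a^2\Big)+\frac2\Pi-5\Big]dt . \tag{14}
$$

Let $J(\xi)$ be its minimum over paths for which the $s_a$ with $a\in A$ coincide and start at $\sqrt\xi$. Then, for every $\xi>0$,

$$
P\big(|\Theta/\Theta_{TF}-\xi|<\Delta\big)=\exp\big\{-\varepsilon\,[J(\xi)+o(1)]\big\}, \tag{15}
$$

where $o(1)$ vanishes when first $N\to\infty$ and then $\Delta\to0$. The derivation needs a lower bound on the free energy, a trial path, and a check that the two match.

For the free energy, positivity of the Fourier transform gives Onsager's inequality [13],

$$
V\ge\sum_j(v*n)(\vec r_j)-\frac12\int n\,(v*n)-\frac N2v(0).
$$

The density $n$ varies on the length scale $N^{1/5}$, so $v*n=v_0n+o(\mu)$ uniformly. Moreover $V_{\rm trap}+v_0n\ge\mu$ everywhere. The total potential energy of any configuration is therefore at least $5\varepsilon-o(\varepsilon)$.

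Apply this bound to a trap of strength $(1-\eta)W$. The remaining part $\eta W$, together with the kinetic energy, describes an ideal gas whose free energy is at least $-O(N)$. Letting $\eta\to0$ after $N\to\infty$ gives

$$
F(W,T)\ge5\varepsilon\prod_a\big(W_a/\omega_a^2\big)^{1/5}-o(\varepsilon), \tag{16}
$$

uniformly on compact sets of positive $W_a$.

For the trial path we use an entropy argument of the Donsker-Varadhan type [14]. Let $\chi$ be a real, smooth, normalized $N$-particle function of compact support. Let $\chi_t$ be its normalized dilation by the factors $s_a(t)$, with expectation values $\langle\cdot\rangle_t$. The density $\chi_t^2$ is carried by the velocity field $u_{ja}=x_{ja}\dot s_a/s_a$.

Place the walls outside the supports of all the $\chi_t$. By the Perron-Frobenius theorem, the eigenfunction $\psi_0$ belonging to $\gamma_0$ is positive and symmetric. Put $\psi=e^{-tH}\psi_0$ and $w=\nabla\ln\psi$. The continuity equation and an integration by parts give

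$$
\frac{d}{dt}\int\chi_t^2\ln\psi=\frac12\int|\chi_tw+\chi_tu-\nabla\chi_t|^2-\langle H\rangle_t-\frac12\langle u^2\rangle_t-\frac N2\frac{d\ln\Pi}{dt}.
$$

Drop the first term on the right and integrate over $t$. The last term contributes nothing, and the left-hand side becomes $\ln\gamma_0+\langle\Lambda\rangle_0$. Removing the walls increases the bosonic heat kernel pointwise, so

$$
\ln\big(Z\langle e^{-\Lambda}\rangle\big)\ge-\langle\Lambda\rangle_0-\int_0^\beta\Big[\langle H\rangle_t+\frac12\langle u^2\rangle_t\Big]dt . \tag{17}
$$

For $\chi$ take a product state whose density is a smoothed version of $n$, and remove the smoothing after $N\to\infty$. The kinetic energy is then $O(N^{3/5})$, the trap energy is $\varepsilon\sum_as_a^2$, and the interaction energy is $2\varepsilon/\Pi$, up to errors $o(\varepsilon)$. The choice $s_a=1$, $\lambda=0$, together with (16), shows that $\ln Z=-5\beta\varepsilon+o(\varepsilon)$. For any path admissible in the definition of $J(\xi)$ we conclude that

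$$
\ln\langle e^{-\lambda\Theta/2}\rangle\ge-\varepsilon\Big(S[s]+\frac{p\lambda\xi}{\omega^2}\Big)-o(\varepsilon). \tag{18}
$$

It remains to match the bounds. The action controls the $H^1$ norm of the path and is lower semicontinuous, so it has a minimizer with $0\le s_a\le M$ for some $M$. This minimizer stays away from zero. Indeed, if $c<\min(M,\sqrt\xi)$ and $c^3M^2<1$, replacing $s_a$ by $\max(s_a,c)$ would lower the action. The minimizer is therefore smooth and obeys

$$
\ddot s_a=\omega_a^2s_a-\frac{\omega_a^2}{s_a\Pi}, \tag{19}
$$

with $\dot s_a(0)=\dot s_a(\beta)$ for $a\notin A$.

Now choose $f_a=\dot s_a/s_a$ and $T(t)=T$ in (4), and let $\lambda$ be defined by (3). Equation (19) gives $W_a=\omega_a^2/(s_a^2\Pi)>0$, so the product in (16) equals $1/\Pi$. Multiplying (19) by $s_a/\omega_a^2$, integrating by parts and summing over $a$, one finds

$$
5\int_0^\beta\frac{dt}{\Pi}=J(\xi)+5\beta+\frac{p\lambda\xi}{\omega^2}.
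$$

The upper bound (4) therefore coincides with the lower bound (18):

$$
\ln\langle e^{-\lambda\Theta/2}\rangle=-\varepsilon\Big(J(\xi)+\frac{p\lambda\xi}{\omega^2}\Big)+o(\varepsilon). \tag{20}
$$

To pass to probabilities, add $\eta h(t)$ to $f_a$ for $a\in A$, where $h=\frac12-t/\beta$ and $\eta$ is small and of either sign. This changes $\lambda$ by $\eta$, and it changes $W_a$ by $-\eta s_a^{-2}\,d(s_a^2h)/dt+O(\eta^2)$. Along the path, the derivative of the leading term of (16) with respect to $W_a$ is $\varepsilon s_a^2/\omega^2$. Its time integral therefore changes by $\varepsilon[\eta p\xi/\omega^2+O(\eta^2)]$.

Let $\langle\cdot\rangle_\lambda$ be the average with the additional weight $e^{-\lambda\Theta/2}$. Equations (4) and (20) now give

$$
\big\langle e^{-\eta(\Theta-\xi\Theta_{TF})/2}\big\rangle_\lambda\le e^{C\eta^2\varepsilon+o(\varepsilon)} .
$$

By Chebyshev's inequality, $\Theta/\Theta_{TF}$ concentrates at $\xi$ in the weighted distribution. Undoing the weight with the help of (20) proves (15).

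For the polar moment in an isotropic trap the rate has a simple low-temperature limit. The integrand of (14) is $3\dot s^2/\omega^2+Y(s)$, where $Y=3s^2+2s^{-3}-5\ge0$. It is at least $2\sqrt{3Y}\,|\dot s|/\omega$, with equality on the zero-energy orbit. As $\beta\omega\to\infty$, a path of bounded action must approach $s=1$ and return, and the zero-energy orbit does so at least cost. With $\hbar$ restored,

$$
\varepsilon J(\xi)\to\frac{12N\mu}{7\hbar\omega}\left|\int_1^{\sqrt\xi}\sqrt{s^2+\frac{2}{3s^3}-\frac53}\;ds\right| . \tag{21}
$$

Near $\xi=1$ this describes the zero-point motion of the breathing mode at frequency $\sqrt5\,\omega$ [12]. For large $\xi$ it agrees with (9), and for small $\xi$ it diverges as $\xi^{-1/4}$.

The Legendre transform of the free energy would instead give $\beta Y(\sqrt\xi)$, the action of a constant path. For $\xi\ne1$ a constant path does not solve (19), so this value is strictly too large. In this regime the distribution is determined by the free energy through (4), and not through the static shift of the trap suggested by (2).

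Equations (19) are the scaling equations of Castin and Dum and of Kagan, Surkov and Shlyapnikov [15], continued to imaginary time. Imaginary-time flows have been used as saddle points for the probability of emptiness formation in quantum liquids [16]. In the present problem no saddle-point approximation is made, since (4) and (17) are exact inequalities for the $N$-body system.

Some limitations should be stated. For a general interaction at finite $N$, the result is a pair of bounds and not an identity. Equation (13) takes the limiting free energy as input. The product state used in (17) does not describe hard cores, so for a dilute hard-sphere gas (4) remains valid, but we have not proved the matching lower bound in (15). No statement is made about the superfluid response of Ref. [2].

In summary, the free energy of a trapped interacting gas controls the whole distribution of its moment of inertia through (4) and (8). The Hellmann-Feynman relation of Ref. [1] is the first order of these inequalities, and the ideal-gas identity of Refs. [3,4] is a case of equality. With interactions they yield a universal tail exponent, the limit laws in the thermodynamic limit, and the exact large-deviation rate of a Thomas-Fermi cloud.

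---

[1] F. Brosens, J. T. Devreese and L. F. Lemmens, Phys. Rev. A **55**, 2453 (1997).

[2] S. Stringari, Phys. Rev. Lett. **76**, 1405 (1996).

[3] J. Grela, S. N. Majumdar and G. Schehr, Phys. Rev. Lett. **119**, 130601 (2017).

[4] M. Kulkarni, S. N. Majumdar and G. Schehr, arXiv:2511.12247.

[5] F. Werner and Y. Castin, Phys. Rev. A **74**, 053604 (2006).

[6] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[7] A. B. Harris, J. Math. Phys. **8**, 1044 (1967); H. Falk and L. W. Bruch, Phys. Rev. **180**, 442 (1969); F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[8] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982). For exponential weights in heat-kernel bounds see E. B. Davies, Amer. J. Math. **109**, 319 (1987). For time-dependent Gaussian weights see L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, Duke Math. J. **155**, 163 (2010).

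[9] H. Weyl, Proc. Natl. Acad. Sci. USA **35**, 408 (1949).

[10] S. Golden, Phys. Rev. **137**, B1127 (1965); C. J. Thompson, J. Math. Phys. **6**, 1812 (1965). For unbounded operators see B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 8.

[11] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Sec. 2.3.

[12] F. Dalfovo, S. Giorgini, L. P. Pitaevskii and S. Stringari, Rev. Mod. Phys. **71**, 463 (1999).

[13] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[14] M. D. Donsker and S. R. S. Varadhan, Proc. Natl. Acad. Sci. USA **72**, 780 (1975).

[15] Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996); Yu. Kagan, E. L. Surkov and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996).

[16] A. G. Abanov, arXiv:cond-mat/0504307; H.-C. Yeh, D. M. Gangardt and A. Kamenev, arXiv:2109.09916; A. G. Abanov and D. M. Gangardt, arXiv:2412.11686.
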